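# Exact Logarithmic Relaxation in Fibonacci-Driven Random Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an interacting random-field spin chain, driven by a Fibonacci sequence of two Hamiltonians, relaxes logarithmically in time, and we compute the slope. For weak exchange $\delta$, the spin autocorrelation is $1-\kappa\,\delta\ln(\delta t)+O(\delta)$, where $\kappa$ is explicit and independent of the interaction. This law holds uniformly in the system size, out to times given by any power of $1/\delta$. In a finite chain it persists to stretched-exponential times, and memory of the initial state survives at least until $\exp[c/(\delta\ln\delta^{-1})]$. The decay comes from Rabi resonances with successively higher harmonics of the drive, which we control to all orders using a commutator conserved by the Fibonacci recursion.

**Introduction –** Strong disorder can keep an isolated quantum system from forgetting its initial state. Whether this memory survives a drive depends on the frequencies that the drive supplies. A periodic drive offers a discrete set, which most local transitions miss, while noise offers all of them. A Fibonacci sequence of pulses lies in between. Its frequencies are dense, and their amplitudes fall off only as the inverse of the harmonic index.

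Dumitrescu, Vasseur and Potter [1] simulated this drive on short random-field Heisenberg chains. They observed a logarithmic decay of correlations, lasting for a time consistent with an exponential of the inverse drive strength, which their Magnus expansion did not capture. Related slow regimes have since been studied in other models [2]. Analytic theories now exist for smooth quasi-periodic drives [3,4] and for Thue–Morse drives [5], and very slow thermalization has been proved for static chains [6]. However, Ref. [3] leaves the connection to Ref. [1] open, and the recent bounds of Ref. [7] explicitly do not cover the Fibonacci drive. To our knowledge, neither the logarithm nor its coefficient has been derived for an interacting chain.

In this paper we derive both, for the model of Ref. [1] and in the thermodynamic limit. We make no assumption about localization or level statistics.

**Model –** Consider an open spin-1/2 chain with

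$$H_\pm=\sum_{j=1}^L h_jS^z_j+(J_0\pm\delta)\sum_{j=1}^{L-1}\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right).$$

The fields are independent and uniform on $[-W,W]$. The drive is

$$U_0=e^{-i\lambda H_+},\qquad U_1=e^{-i\lambda H_-},\qquad U_{n+1}=U_{n-1}U_n .$$

We call $n$ the *level*. The unitary $U_n$ contains $t_n=F_{n+1}\asymp\varphi^n$ pulses, where $F_n$ are the Fibonacci numbers and $\varphi$ is the golden ratio. Let $U(t)$ be the evolution through the first $t$ pulses. For an interior site $1<i<L$, set $Z=2S^z_i$ and

$$C^{zz}(t)=\mathbb E\;2^{-L}\,\mathrm{Tr}\,[Z(t)Z],\qquad Z(t)=U(t)^\dagger ZU(t).$$

We fix $\lambda>0$, $W$, $\Delta$ and $J_0/\delta$, and take $\delta$ small. The main case of Ref. [1] is $J_0=0$, $\Delta=1$, $W=2\pi$.

**Results –** Define $f(\omega)=4\sin^2(\lambda\omega/2)/|\omega|$ and

$$\kappa=\frac{\mathbb E f(h_1-h_2)}{\pi}=\frac{2}{\pi W}\left[\int_0^{x}\frac{1-\cos u}{u}\,du-1+\frac{\sin x}{x}\right],\qquad x=2\lambda W .$$

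For $\lambda=1$ and $W=2\pi$, this gives $\kappa\approx0.21$.

**Theorem 1 (any size).** *For every $p>2$ there are $C_p,\delta_p>0$, independent of $L$ and $i$, such that for $\delta<\delta_p$ and $\delta^{-2}\le t\le\delta^{-p}$,*

$$\left|\,1-C^{zz}(t)-\kappa\,\delta\ln(\delta t)\right|\le C_p\,\delta. \tag{1}$$

**Theorem 2 (fixed size).** *There is an absolute constant $\gamma>0$ such that, for each $L$ and all $\delta<\delta_L$:*

*(a) Eq. (1) holds, with a constant $C_L$, for $\delta^{-2}\le t\le\exp(\delta^{-\gamma})$.*

*(b) For all $t\ge2$, $\;1-C^{zz}(t)\le C_L\,\delta\ln(1/\delta)\ln t$.*

The lifetime of a spin therefore exceeds every power of $1/\delta$ in the infinite chain, and exceeds $\exp[c_L/(\delta\ln\delta^{-1})]$ in a finite one. The slope is linear in $\delta$, whereas a golden-rule rate would be quadratic. It does not depend on $\Delta$ or $J_0$. This explains why Ref. [1] also saw slow decay without interactions, and shows that the interaction dependence reported there is subleading at weak exchange.

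**Origin of the logarithm –** The harmonics of the drive are

$$\nu_{a,k}=2\pi(a+k/\varphi),\qquad a,k\in\mathbb Z .$$

A pair of antiparallel neighbors is resonant when $\lambda(h_j-h_{j+1})$ is close to some $\nu_{a,k}$. It then oscillates at the Rabi frequency

$$\Omega_{a,k}=\frac{\delta f(\nu_{a,k}/\lambda)}{\pi|k|}. \tag{2}$$

Each resonance depolarizes a fraction of order $\delta/|k|$ of the bonds and saturates after a time of order $|k|/\delta$. Summing over $|k|\lesssim\delta t$ gives Eq. (1). The picture of saturating two-level resonances is known from periodically driven localized systems [8].

This argument alone is not a proof. The resonances become narrower than the interaction shifts at any fixed order in $\delta$, and many pairs of many-body levels can resonate together. We therefore work one level at a time. The group commutator of $U_n$ and $U_{n+1}$ is conserved up to inversion, a fact that underlies the invariant of the driven single spin [9]. Consecutive unitaries thus nearly commute at all times. Their eigenphases follow a perturbed hyperbolic map of the torus, as in the weakly coupled Fibonacci Hamiltonian [10]. From this we construct quasi-energies that are Lipschitz functions of the fields, which lets us count resonances exactly. The proofs are in the Supplementary Material.

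Several questions remain. We do not prove eventual thermalization, or an exponential lifetime for the infinite chain. Our finite-chain lifetime also falls short of the fit $e^{c/\delta}$ of Ref. [1] by a logarithm in the exponent. Extrapolating Eq. (1) would give a decay time with $\ln t\sim1/(\kappa\delta)$. Since $\kappa\simeq2\lambda^2W/3\pi$ for $\lambda W\ll1$, this suggests a dependence $e^{c/\lambda^2}$ on the pulse length, in place of the fitted $e^{c/\lambda}$. That extrapolation is not part of our theorems.

---

# Supplementary Material

## A. Nearly commuting unitaries

In Secs. A–F, $L$ is fixed and constants may depend on it. Let $N$ be the first level with $t_N>t$. We write $\tilde O(x)$ for $O(N^bx)$ with an absolute exponent $b$. In Theorem 2(a), $\gamma$ is chosen so that all such powers of $N$ are below $\delta^{-1/100}$. Configurations are $\sigma\in\{\pm\frac12\}^L$.

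Every integer time $s$ is a sum of distinct $t_n$, with

$$U(s)=U_{n_1}U_{n_2}\cdots U_{n_r},\qquad n_1<\dots<n_r. \tag{3}$$

We extend $U(s)$ to real $s$ by running the last pulse partially. This changes $S^z_j(s)$ by $O(\delta)$.

The recursion shows that $K_n=U_nU_{n+1}U_n^{-1}U_{n+1}^{-1}$ obeys $K_n=K_{n-1}^{-1}$. With $K=K_0$,

$$[U_n,U_{n+1}]=(K^{\pm1}-1)U_{n+1}U_n=O(\delta)\quad\text{for all } n. \tag{4}$$

Write $U_{0,1}=D+(J_0\pm\delta)Y+O(\delta^2)$, with $D$ diagonal. If $\sigma,\sigma'$ differ by an exchange on bond $j$, then $|Y_{\sigma\sigma'}|=|D_\sigma-D_{\sigma'}|/(2|h_j-h_{j+1}|)$. Since $[U_0,U_1]=-2\delta[D,Y]+O(\delta^2)$,

$$|K_{\sigma\sigma'}|=\delta f(h_j-h_{j+1})+O(\delta^2). \tag{5}$$

All other off-diagonal elements are $O(\delta^2)$.

**Lemma 1.** *Let $T$ be normal and within $r\le cd$ of a block-diagonal normal operator whose blocks have spectra at least $d$ apart. Then a unitary $G=1+O(r/d)$ block-diagonalizes $T$. If $[T,A]=O(\delta)$, the off-diagonal blocks of $A'=G^\dagger AG$ are $O(\delta/d)$. If $A$ is unitary and both $A$ and $A'$ are block diagonal up to $O(r)$, their diagonal blocks differ by $O(r^2/d)$.*

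*Proof.* The spectral projections $P_\beta$ of $T$ are within $O(r/d)$ of the block projections $\Pi_\beta$. Take $G=\sum_\beta P_\beta\Pi_\beta(\Pi_\beta P_\beta\Pi_\beta)^{-1/2}$, whose diagonal blocks $G_\beta$ are positive. The second claim follows by writing $[T,A]$ in an eigenbasis of $T$. For the third, $AG=GA'$ gives $A_\beta G_\beta=G_\beta A'_\beta+O(r^2/d)$. Up to $O(r^2)$, the unitary polar factors of the two products are $A_\beta$ and $A'_\beta$. ∎

Diagonal blocks of a nearly block-diagonal unitary will be replaced by their unitary polar factors without comment. We use two further tools.

*Diagonalization step.* Let unitaries $A,B$ with $[A,B]=O(\delta)$ be diagonal up to $r\ll d$. Suppose the points $(A_{\sigma\sigma},B_{\sigma\sigma})\in\mathbb C^2$ are $d$ apart. A suitable real projection separates them by $cd$, so Lemma 1 applies to a Hermitian operator $T=\mathrm{Re}(zA+z'B)$. After a rotation of size $O(r/d)$, both unitaries are diagonal up to $O(\delta/d)$.

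*Shadowing.* Suppose $\Phi_{m+1}=\Phi_m+\Phi_{m-1}+e_m$, and $\Phi_m=t_mE_0+O(b)$ for $m=m_0,m_0+1$. Then

$$\Phi_m=t_mE+O(b+\max|e_m|),\qquad E=E_0+O\Big(b/t_{m_0}+\sum|e_m|/t_m\Big). \tag{6}$$

Indeed, apart from the inputs $e_m$, each step multiplies $\Phi_{m+1}-\varphi\Phi_m$ by $-1/\varphi$ and leaves $(\Phi_{m+1}+\Phi_m/\varphi)/\varphi^{m+1}$ unchanged. Take $E$ to be the final value of the latter.

## B. Quasi-energies and resonances

We need a resonance threshold $\rho$, a residual $\epsilon=C_1\delta/\rho$, and an allowed drift $\eta$. There are two choices:

- (i) $\rho=\delta^{2/5}$ and $\eta=C_2N\delta^{1/5}$, for Theorem 2(a).
- (ii) $\rho=C_0\sqrt\delta$ and $\eta$ a small constant, for Theorem 2(b).

The constants $C_0,C_1,C_2$ are large, with $C_0$ chosen last. In both cases $\epsilon\ll\rho\le\eta$ and $\sqrt\epsilon\le\eta\ll1$. Let $n_0$ be the last level with $\rho t_{n_0}<1$.

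A *track* of $\sigma$ to level $n\ge n_0-1$ is a sequence of unit vectors $\psi_0,\dots,\psi_n$ such that:

- $\psi_m=|\sigma\rangle$ for $m<n_0$;
- $\|(U-\langle\psi_m|U|\psi_m\rangle)\psi_m\|\le r_m\le\epsilon$ for $U=U_m$ and $U=U_{m+1}$;
- $\sum_m(r_m+\|\psi_m-\psi_{m-1}\|)\le\eta$.

Since $U_m$ is diagonal up to $O(\delta t_m)$, a track to level $n_0-1$ always exists. Telescoping Eq. (3) along a track shows that $U(s)|\sigma\rangle$ is $|\sigma\rangle$ times a phase, up to $O(\eta)$, for all $s\le t_{n+1}$.

**Lemma 2.** *There is a function $E_\sigma(h)$ such that $E_\sigma-\lambda\sigma\cdot h$ is $O(\delta)$ and has Lipschitz constant $O(\eta)$. For every track at $h$ to level $n$,*

$$\langle\psi_n|U_m|\psi_n\rangle=e^{-it_mE_\sigma(h)}+O(\eta\epsilon),\qquad m=n,n+1,n+2 .$$

*Proof.* Let $\psi,\psi'$ be approximate eigenvectors of unitaries $U,U'$, with expectation values $u,u'$, residuals $O(\epsilon)$ and $\|\psi-\psi'\|=O(\eta)$. Each residual is orthogonal to its own vector, so

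$$(u'-u)\langle\psi'|\psi\rangle=\langle\psi'|U'-U|\psi\rangle+O(\eta\epsilon). \tag{7}$$

Let $-\Phi_m$ be the phase of $\langle\psi_m|U_m|\psi_m\rangle$, using $\psi_n$ for $m=n+1,n+2$. Start from $\Phi_0,\Phi_1=\lambda\sigma\cdot h+O(\delta)$. By Eq. (7) with $U'=U$, the phases lift to real numbers that obey the Fibonacci recursion. The defects are $O(\delta^2t_m^2)$ for $m<n_0-2$ and $O(\eta\epsilon)$ afterwards. Equation (6) gives $\Phi_m=t_mE+O(\eta\epsilon)$, where $R=E-\lambda\sigma\cdot h=O(\delta)$.

Now compare tracks at $h$ and $h'$, reaching levels $n$ and $n'$, and put $y=|h'-h|$. Duhamel's formula gives

$$U_m(h')=U_m(h)\Big[1-i\lambda\int_0^{t_m}(h'-h)\cdot S^z(s)\,ds+O(t_m^2y^2)\Big]. \tag{8}$$

Along a track, $S_j^z(s)|\sigma\rangle=\sigma_j|\sigma\rangle+O(\eta)$. For $m\le\min(n,n')$ with $t_my\le\eta$, Eqs. (7) and (8) therefore give

$$\Phi'_m-\Phi_m=\lambda t_m\,\sigma\cdot(h'-h)+O(\eta t_my+\eta\epsilon).$$

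No multiple of $2\pi$ appears, because the recursion keeps the difference $O(\eta)$ inductively. Taking the largest such $m$ yields

$$|R'-R|\le C\eta y+C\eta\epsilon/t_n+C\eta\epsilon/t_{n'} .$$

If there is no such $m$, then $y>\eta$ and the bound follows from $R,R'=O(\delta)$.

Following McShane [11], define

$$E_\sigma(h)=\lambda\sigma\cdot h+\inf\big[R'+C\eta\epsilon/t_{n'}+C\eta|h-h'|\big],$$

with the infimum over all $h'$ and all tracks there. This has the required Lipschitz property. By the preceding bound, it is within $C\eta\epsilon/t_n$ of $E$ for every track at $h$. ∎

A pair $P=(\sigma,\sigma')$ has *direction* $v=\sigma-\sigma'$ and frequency $\vartheta_P=E_\sigma-E_{\sigma'}$. Using $\vartheta_P$ as a coordinate in place of one field is a bi-Lipschitz change of variables, with Jacobian constant up to a factor $1+O(\eta)$. Thus $\vartheta_P$ has a bounded density, and two pairs with nonparallel directions have a bounded joint density. For an exchange on a bond, the density is $\mu+O(\eta)$, where $\mu$ is the triangular density of $\lambda(h_1-h_2)$.

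For the detuning $\xi=\vartheta-\nu_{a,k}$ we have the identity

$$t_n\vartheta-2\pi(at_n+kt_{n-1})=t_n\xi-2\pi k(-\varphi)^{-n-1}. \tag{9}$$

Let $d_n(\vartheta)=\max_{m=n,n+1}\mathrm{dist}(t_m\vartheta,2\pi\mathbb Z)$. Any two integers can be written as $at_m+kt_{m-1}$ for $m=n,n+1$, with the same $a,k$. Hence $d_n\le r$ forces $|\xi|\le Cr/t_n$ and $|k|\le Crt_n$ for some harmonic. It follows that

$$\mathbb P(d_n(\vartheta_P)\le r)\le Cr^2\qquad(n\ge n_0,\ r\ge c\rho). \tag{10}$$

Let $n(k)$ be the first level $n\ge n_0$ with $|k|\le\rho t_n$, and define the interval

$$I_{a,k}=\{\vartheta:|\xi|\le\rho/t_{n(k)}\}.$$

Its length is $\asymp\rho^2/\max(1,|k|)$. Outside the intervals with $n(k)\le n$, we have $d_n\ge c\rho$. Call $P$ *resonant* if $\vartheta_P$ lies in an interval with $n(k)\le N$. This has probability $O(N\rho^2)$.

Since $\varphi$ is badly approximable, harmonics with $|k|\le\rho t_n$ are $c/(\rho t_n)$ apart. The other intervals of any one level $n\ge n(k)$ therefore cover a fraction $O(\rho^2)$ of $I_{a,k}$. So $\vartheta_P$ lies in two intervals with probability $O(N^2\rho^4)$, and never in more than $N+1$.

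## C. Nonresonant realizations

Suppose no pair is resonant, so that $\rho_n=\min_Pd_n(\vartheta_P)\ge c\rho$. Assume that all configurations have orthonormal tracks to level $n-1$. By Lemma 2, the diagonal entries of $(U_n,U_{n+1})$ in this basis are $c\rho_n$ apart. By Eq. (4), the diagonalization step extends the tracks to level $n$, with residual $O(\delta/\rho_n)$. The total drift is at most $C\Sigma$, where

$$\Sigma=\frac{\delta}{\rho\rho_{n_0}}+\sum_{n=n_0}^N\frac{\delta}{\rho_n^2}.$$

The induction closes if $C\Sigma\le\eta$, which is automatic for choice (i). Telescoping Eq. (3) then gives

$$\|Z(s)-Z\|\le C\Sigma\qquad(s\le t). \tag{11}$$

For choice (ii), Eq. (11) is trivial when $C\Sigma>\eta$.

Let $\mathbb E'$ denote the expectation restricted to nonresonant realizations. Equation (10) gives $\mathbb E'\rho_n^{-2}\le C\ln(1/\delta)$ and $\mathbb E'\rho_n^{-4}\le C\rho^{-2}$. Also

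$$1-C^{zz}=\tfrac12\,\mathbb E\|Z(t)-Z\|_2^2$$

in the normalized Hilbert–Schmidt norm.

For choice (ii), apply $\min(1,(a+b)^2)\le2a^2+2b$ to the two parts of $\Sigma$. Nonresonant realizations contribute $O(N\delta\ln(1/\delta))$, and resonant ones have probability $O(N\delta)$. If $N<n_0$, we simply use $\|Z(t)-Z\|\le C\delta t\le C\sqrt\delta$. This proves Theorem 2(b).

From now on we use choice (i), for which

$$\mathbb E'\Sigma^2=\tilde O(\delta^{6/5}). \tag{12}$$

## D. Reduction to two-level blocks

Resonances in two nonparallel directions have probability $\tilde O(\rho^4)$, and we discard them. Suppose all resonant pairs have direction $\pm v$. Group the configurations into blocks, namely the pairs of direction $v$ and the remaining single configurations.

We construct frames $Q_n$, starting from $Q_{n_0-1}=1$. In the frame $Q_{n-1}$, both $U_n$ and $U_{n+1}$ are block diagonal up to $O(\epsilon)$. If different blocks of $U_n$ have spectra $\rho$ apart, apply Lemma 1 with $T=U_n$ to obtain $Q_n$. Otherwise the construction *fails* at level $n$.

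Until failure, $Q_n=1+O(\eta)$, and $U(s)$ is block diagonal up to $O(\eta)$. For a given block, let $A_n$ and $B_n$ be the blocks of $U_n$ and $U_{n+1}$ in the frame $Q_n$. Lemma 1 gives

$$A_{n+1}=B_n+O(\delta^{4/5}),\qquad B_{n+1}=A_nB_n+O(\delta^{4/5}). \tag{13}$$

Since $U_n$ is exactly block diagonal in this frame, $[A_n,B_n]$ is a block of the commutator (4).

We also compare two realizations $h,h'$ that have not failed before level $n$. Let $A,A'$ be corresponding blocks of $U_n$ in their frames $Q_{n-1},Q'_{n-1}$. Let $X=1+O(\eta)$ be the same block of $Q_{n-1}'^\dagger Q_{n-1}$. With $y=t_n|h'-h|$, Eq. (8) gives

$$X^{-1}A'X=A\big[1-i\lambda t_n(h'-h)\cdot\bar S\big]+O(\epsilon+\eta y+y^2). \tag{14}$$

Here $\bar S$ is the block of the average of $S^z(s)$ over $[0,t_n]$.

**Lemma 3.** *The probability that a pair $P$ of direction $v$ is resonant and the construction fails by level $N$ is $\tilde O(\rho^3)$.*

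*Proof.* Choose $w\perp v$ such that $w\cdot\sigma$ takes different values on different blocks. Use $\vartheta_P$ and the projection of $h$ onto $v^\perp$ as coordinates. Moving by $u$ along $w$ at fixed $\vartheta_P$ changes $h$ by $u(w+O(\eta))$. By Eq. (14), the eigenphases of each block then shift by $-\lambda t_nu\,w\cdot\sigma$, with error $O(\epsilon+\eta y+y^2)$.

Consider points that fail at level $n$, lie in a window of length $c/t_n$ on such a line, and are at least $C\rho/t_n$ apart. Match eigenvalues between consecutive points. The relative phase of two eigenvalues from different blocks moves monotonically, by more than $4\rho$ per step and by less than $\pi$ in total. Each pair of eigenvalues can thus cause at most one of these failures, so there are at most $4^L$ such points.

The failing set on the line therefore has measure $O(\rho)$ per level. Integrating over the resonant values of $\vartheta_P$ proves the lemma. ∎

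## E. Passage through a resonance

**Lemma 4.** *On resonant realizations, outside an event of probability $\tilde O(\delta^{21/20})$,*

$$\|Z(s)-e^{is\mathcal H}Ze^{-is\mathcal H}\|=\tilde O(\delta^{3/20})\qquad(s\le t).$$

*The static operator $\mathcal H$ vanishes except on resonant blocks. If $\vartheta_P\in I_{a,k}$, then in terms of Pauli matrices $\boldsymbol\tau$ on that block, with a suitable phase convention,*

$$\mathcal H=\tfrac12(1+\zeta)\,\mathbf w_0\cdot\boldsymbol\tau,\qquad \mathbf w_0=(\Omega,0,\xi),\qquad \zeta=\tilde O(\delta^{3/20}).$$

*For $k\ne0$, $\Omega=\Omega_{a,k}$ if $P$ is an exchange on a bond, and $\Omega=0$ otherwise. For $k=0$, $\Omega=O(\delta)$.*

*Proof.* Put $g=\delta^{1/20}$ and $n_1=n(k)$. We discard the event of Lemma 3, frequencies lying in two intervals, and detunings $|\xi|<g\epsilon/t_{n_1}$. The last event has probability $\tilde O(g\delta)$.

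*Approach.* Before level $n_1$, the pair has $d_n\ge c\rho$. As in Sec. C, the diagonalization step applied to $(A_n,B_n)$ builds tracks for both of its states. In nonresonant blocks this continues to level $N$, so those blocks commute with all $S^z_j$ up to $O(\eta)$.

*Entrance.* Use the basis given by the tracks at level $n_1-1$. Up to overall phases, write $A_n=e^{-i\mathbf x_n\cdot\boldsymbol\tau/2}$ and $B_{n_1}=e^{-i\mathbf y\cdot\boldsymbol\tau/2}$. Define $\mathbf w$ and $\mathbf s$ by matching $t_n\mathbf w+(-\varphi)^{-n-1}\mathbf s$ to $\mathbf x_{n_1}$ at $n=n_1$ and to $\mathbf y$ at $n=n_1+1$. Lemma 2 and Eq. (9) give

$$w_z=\xi+O(\eta\epsilon/t_{n_1}),\qquad s_z=-2\pi k+O(\eta\epsilon t_{n_1}),$$

$$w_\perp=O(\epsilon/t_{n_1}),\qquad s_\perp=O(\epsilon t_{n_1}).$$

For $k=0$, this already gives $w_\perp=O(\delta)$.

For $k\ne0$, note that $\mathbf x_{n_1}\times\mathbf y=\pm\mathbf w\times\mathbf s$. Both unitaries are within $O(\rho)$ of scalars, so Eq. (4) gives

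$$|(\mathbf w\times\mathbf s)_\perp|=2|K_{\sigma\sigma'}|+O(\eta\delta).$$

Using $|k|\asymp\rho t_{n_1}$, we find

$$|w_\perp|=\frac{|K_{\sigma\sigma'}|}{\pi|k|}+O(\eta\epsilon/t_{n_1}+\eta|\xi|).$$

For an exchange on bond $j$, we have $\lambda(h_j-h_{j+1})=\pm\nu_{a,k}+O(\rho^2)$, and Eq. (5) gives the value (2). In every case, after a rotation about $z$,

$$\mathbf w=\mathbf w_0+O(\eta|\xi|/g),\qquad |\xi|\ge cg|\mathbf w_0| .$$

*Passage.* Let $n_2$ be the last level with $t_{n_2}\le ct_{n_1}/\rho$. While the $\mathbf x_n$ are small, the Baker–Campbell–Hausdorff (BCH) correction is bounded by a constant times the commutator. Equations (4) and (13) then give $\mathbf x_{n+2}=\mathbf x_n+\mathbf x_{n+1}+O(\delta^{4/5})$. Hence

$$\mathbf x_n=t_n\big[\mathbf w_0+O(\eta|\mathbf w_0|/g)\big]+O(\rho t_{n_1}/t_n),\qquad n_1\le n\le n_2+1 .$$

This also confirms that the $\mathbf x_n$ stay small. At level $n_2$, we have $|\mathbf x_{n_2}|\ge c\delta^{1/4}\gg\rho$, and its direction is that of $\mathbf w_0$ up to $O(\eta/g)$.

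*Exit.* Say that the pair *returns* at the first level $n>n_2$ where the eigenvalues of $A_n$ are within $\rho$ of each other. Before a return, Lemma 1 with $T=A_n$ shows that the rotation axis moves by $O(\epsilon/\rho)$ per level. The rotation angles obey the Fibonacci recursion with defects $O(\delta^{4/5})$. By Eq. (6), there is $\zeta=O(\eta/g)$ such that, up to a phase,

$$A_n=e^{-it_n(1+\zeta)\mathbf w_0\cdot\boldsymbol\tau/2}+O(\eta/g)$$

at all levels from $n_1$ until the return.

Insert this into Eq. (3). The factors below level $n_1$ stand on the left and commute with $\tau^z$ up to $O(\eta)$. Their total duration is less than $t_{n_1}$, and $t_{n_1}|\mathbf w_0|=O(\rho)$. This gives the claimed approximation on the block, for every $S_j^z(s)$, up to the time of return.

*Returns are rare.* Vary a single field $h_j$ with $v_j\neq0$. The approximation just proved conserves $\mathbf w_0\cdot\boldsymbol\tau$. Therefore the traceless part of $\bar S_j$ in Eq. (14) has norm at least

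$$\frac{|\xi|}{2|\mathbf w_0|}-\tilde O(\delta^{3/20})\ge cg .$$

If two points return at the same level $n$, both blocks are within $\rho$ of scalars. Equation (14) then forbids $C\rho/g\le y\le cg$. The interval $I_{a,k}$ has length at least $c/t_n$, so these returns occupy a fraction $O(\rho/g^2)$ of it. Their total probability is $\tilde O(\rho^3/g^2)=\tilde O(\delta^{11/10})$, and we discard them. ∎

## F. Sum over resonances

The unknown factor $1+\zeta$ affects the phase of the Rabi oscillation, so we first average over that phase. Let $M=N^2$, and shift $\lambda h_i$ by an amount $y$ uniform on $[-M/t,M/t]$. This changes the disorder average by $O(M/t)=\tilde O(\delta^2)$.

The shift adds $yZ/2$ to the generator. In the interaction picture this term is $yZ(s)/2$. By Duhamel's formula, Lemma 4 therefore holds for the shifted system with $\mathcal H+yZ/2$, with its error multiplied by $O(M)$. The same applies to Eq. (11), with $\mathcal H=0$.

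Resonant realizations have probability $\tilde O(\delta^{4/5})$. Together with Eq. (12), this bounds the mean-square error of the approximation, outside the discarded event, by $\tilde O(\delta^{11/10})$. The approximate value of $1-C^{zz}$ will turn out to be $\tilde O(\delta)$. By Cauchy–Schwarz, and including the discarded event, it differs from the true value by $\tilde O(\delta^{21/20})$.

A resonant pair that flips spin $i$ contributes $2^{1-L}\mathcal L\big((1+\zeta)\mathbf w_0\pm y\hat z\big)$, where

$$\mathcal L(\mathbf w)=\frac{w_\perp^2}{|\mathbf w|^2}\,\big(1-\cos t|\mathbf w|\big).$$

For $k=0$, we have $|y|\ll|\xi|$, so this is at most $C\min(1,\delta^2/\xi^2)$ and contributes $O(\delta)$. For $k\ne0$, only exchanges on the two bonds at site $i$ contribute. There are $2^{L-1}$ such pairs, so their weights sum to one.

We can now set $\zeta=0$, in two regimes.

- If $t|\mathbf w_0|\le M^3$, the change in the evolution is $\tilde O(\delta^{3/20})$, which is within the error above.
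- Otherwise write $\xi=\Omega\cot\theta$. With or without $\zeta$, the average of $\mathcal L$ over $y$ is $\sin^2\theta\,[1+O(\min\{1,(M|\cos\theta|)^{-1}\})]$. The error integrates over $\xi$ to $O(\Omega M^{-1}\ln M)$, and sums over $k$ to $O(\delta)$.

Next replace the density of $\vartheta_P$ on $I_{a,k}$ by $\mu(\nu_{a,k})$, at a total cost $\tilde O(\eta\delta)$. Only boundedly many $a$ occur for each $k$. The remaining integral is

$$\int_{-\infty}^\infty\mathcal L(\Omega,0,\xi)\,d\xi=\pi\Omega\int_0^{\Omega t}\mathrm J_0(u)\,du. \tag{15}$$

This follows by differentiating in $t$ and using the Bessel representation $\pi\mathrm J_0(x)=\int_{\mathbb R}\sin(x\cosh u)\,du$. The right side is $O(\Omega^2t)$, and it also equals $\pi\Omega+O(\sqrt{\Omega/t})$.

The first bound shows that all $|k|>\delta t$ together contribute $O(\delta)$. For $|k|\le\delta t$, the shift $y$ is much smaller than $I_{a,k}$. Extending the integral from $I_{a,k}$ to the whole line costs $O(\Omega^2|k|/\rho^2)$, which sums to $\tilde O(\delta^{6/5})$. The corrections $\sqrt{\Omega/t}$ sum to $O(\delta)$. Thus

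$$1-C^{zz}(t)=\delta\sum_{0<|k|\le\delta t}\frac{q(2\pi k/\varphi)}{|k|}+O(\delta),$$

where $q$ is the $2\pi$-periodization of $\mu(\nu)f(\nu/\lambda)$.

The function $q$ is Lipschitz, with mean $\bar q=\mathbb Ef/2\pi$. Koksma's inequality and the discrepancy bound for the golden rotation [12] give $\sum_{k=1}^m q(\pm2\pi k/\varphi)=m\bar q+O(\ln(m+1))$. Summation by parts yields

$$1-C^{zz}(t)=2\bar q\,\delta\ln(\delta t)+O(\delta).$$

Since $2\bar q=\kappa$, this proves Theorem 2(a).

## G. Thermodynamic limit

We show that a typical segment of bounded length blocks all propagation until time $\delta^{-p}$. Consider an isolated segment of $\ell$ sites. Constants may depend on $\ell$ and $p$, but all spatial ranges below depend only on $p$.

By Sec. C, on nonresonant realizations the eigenvalues of $U_n$ are $e^{-it_nE_\sigma}+O(\epsilon)$. The differences $\vartheta_P$ have bounded densities. So with probability at least $1-\delta^{1/20}$, every $U_n$ up to the first level beyond time $\delta^{-p}$ has eigenvalues $\delta^{1/10}$ apart. Call such a segment *good*.

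**Lemma 5.** *There is $\ell=\ell(p)$ such that, on a good segment, operators of unit norm on the two end sites satisfy $\|[O_1(s),O_\ell(s')]\|=O(\delta^{2p+2})$ for all $s,s'\le\delta^{-p}$.*

*Proof.* Say that an operator has range $R$ if it is a sum of terms on intervals of at most $R$ sites. Commutators add ranges. If $\Phi$ is diagonal with range $R$, conjugation by $e^{i\Phi}$ adds at most $2R$, however large $\Phi$ is.

We truncate all series with error $O(\delta^{3p+2})$. These errors grow at most in proportion to the number of pulses, so they total $O(\delta^{2p+2})$.

Call $e^{i\Phi}e^{iY}$ a *normal form* if $\Phi$ is diagonal, both exponents have bounded range, and $Y$ is bounded by a positive power of $\delta$. We use two facts.

1. A product of normal forms with $\sum\|Y_a\|=O(\delta^\alpha)$, $\alpha>0$, is a normal form with $Y=O(\delta^\alpha)$. To see this, move the diagonal factors to the left and truncate the BCH series.
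2. The diagonal of $Y$ can be absorbed into $\Phi$. Factoring it out once reduces it by a factor $O(\|Y\|)$, so boundedly many repetitions suffice. Afterwards $\|Y\|$ is bounded by a constant times the off-diagonal part of the unitary.

Each operation increases ranges by a factor that depends only on $p$ and the exponents.

Choose $m$ with $\varphi^m\asymp\delta^{-1/20}$. We claim that at each level $n=jm$, both $U_n$ and $U_{n+1}$ are normal forms with $Y=O(\delta^{9/10})$, in a common frame. That frame is a product of $j$ factors $e^{iS}$, each with $S=O(\delta^{3/4})$ of bounded range. For $j=0$, this follows from the Magnus series in the interaction picture of the fields.

Given the claim at level $n$, the unitaries $U_{n+m}$ and $U_{n+m+1}$ are words of length $O(\delta^{-1/20})$ in $U_n$ and $U_{n+1}$. They are therefore normal forms with off-diagonal $Y=O(\delta^{17/20})$. From the normal form of $U_{n+m}$, define

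$$S_{\sigma\sigma'}=\frac{Y_{\sigma\sigma'}}{e^{i(\Phi_{\sigma'}-\Phi_\sigma)}-1},\qquad\sigma\ne\sigma' .$$

Since the segment is good, $S=O(\delta^{3/4})$. It has bounded range, because for each local term of $Y$ the denominator involves only nearby spins.

Conjugation by $e^{iS}$ reduces the off-diagonal part of $U_{n+m}$ to $O(\delta^{3/2})$. Equation (4) and the eigenvalue spacing then force that of $U_{n+m+1}$ to be $O(\delta^{9/10})$. Facts 1 and 2 complete the induction.

Only $O(p)$ such stages precede time $\delta^{-p}$. Grouping Eq. (3) by stages expresses $U(s)$ as a product of boundedly many factors. Each is the exponential of a bounded-range operator that is either diagonal or polynomially small. Each factor enlarges supports by a bounded distance, up to the truncation error. Hence $O_x(s)$ is within $O(\delta^{2p+2})$ of an operator supported within a distance $R_*(p)$ of $x$. Take $\ell=2R_*+2$. ∎

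We now cut the full chain, by a standard interaction-picture argument (cf. Ref. [13]). Suppose a good segment lies to the right of site $i$, joined to the rest by bond terms $V_l$ and $V_r$. Work in the interaction picture of the three decoupled pieces. Lemma 5 gives

$$[V_l(s),V_r(s')]=O(\delta^{2p+2}).$$

By Duhamel's formula, the interaction-picture evolution equals $\mathcal U_r\mathcal U_l$ up to $O(t^2\delta^{2p+2})=O(\delta^2)$, where the factors are generated by $V_r$ and $V_l$ separately. The factor $\mathcal U_r$ commutes with all operators on the left piece. Deleting the bond $V_r$ therefore changes $Z(t)$ by $O(\delta^2)$, uniformly in $L$.

Place 40 consecutive disjoint segments on each side of $i$. They are independent, so each side contains a good one except with probability $O(\delta^2)$. If the chain ends sooner on one side, that side needs no cut. Apply the cuts both to the full chain and to its restriction to $|j-i|\le40\ell$. For all $t\le\delta^{-p}$, their autocorrelations differ by $O(\delta^2)$.

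The restricted chain has at most $80\ell(p)+1$ sites, so Theorem 2(a) applies with constants that depend only on $p$ and the fixed parameters. This proves Theorem 1.
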